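\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\sX}{\mathscr X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fF}{\mathfrak F}
\newcommand{\BBT}{\overline{\mathscr{BT}}}
\newcommand{\HHom}{\underline{\operatorname{Hom}}}
\newcommand{\AAut}{\underline{\operatorname{Aut}}}
\DeclareMathOperator{\Disp}{Disp}
\DeclareMathOperator{\Lau}{Lau}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}
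\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\AH}{AH}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On the class of the Lau gerbe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $\BF_p$, the stack of $n$-truncated Barsotti-Tate groups of height $d$ and dimension $d'$ is a gerbe over the stack of $n$-truncated displays (Lau), and its band is known explicitly (Drinfeld). We classify all gerbes with this band. If $0<d'<d$ and $d\ge3$, they form a cyclic group of order $p^n$ generated by the Barsotti-Tate gerbe. Consequently, the properties established by Drinfeld characterize the stack of truncated Barsotti-Tate groups. If $d=2$, there is an additional summand $(\BZ/p\BZ)^{\lfloor (n-1)/2\rfloor}$.

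We also prove the cyclicity theorem for the Shimurian stacks attached to a reductive group over $\BZ_p$ whose root system is irreducible of rank at least $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $p$ be any prime, and let $n,d,d'$ be positive integers with $d'<d$.

Cohomology of group schemes is taken in the fppf topology. We write $\Fr$ for the absolute Frobenius, $F$ for the relative one, and $A^{(F^j)}$ for the kernel of $F^j$ in a group scheme $A$.

\subsection{Theorems of E.~Lau and V.~Drinfeld}
Let $\BBT_n^{d,d'}$ and $\Disp_n^{d,d'}$ be the $\BF_p$-stacks of $n$-truncated Barsotti-Tate groups and of $n$-truncated displays, of height $d$ and dimension $d'$. Lau \cite{L13} showed that Dieudonn\'e theory makes the first stack into a gerbe over the second one. The band is a commutative finite locally free group scheme $\Lau_n^{d,d'}$.

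We call a gerbe $\sX$ \emph{nondegenerate} if the pullback of its band to $\sX$ is the full kernel of $F^n$ in the inertia group scheme of $\sX$. The following is the main result of \cite{Dr} (Theorems~4.2.2 and 9.1.5).

\begin{thm}[Drinfeld]\label{t:Drinfeld}
(i) The gerbe $\BBT_n^{d,d'}\to\Disp_n^{d,d'}$ is nondegenerate.

(ii) Its band is $n$-smooth of rank $d'(d-d')$. It is the value of Zink's functor on the tensor product of the semidisplays underlying the universal display and its dual.
\end{thm}

\subsection{Main results}
Theorem~\ref{t:Drinfeld} expresses the band in terms of linear algebra, but it does not single out $\BBT_n^{d,d'}$ among the gerbes with this band. We determine all such gerbes. Let $c\in H^2(\Disp_n^{d,d'},\Lau_n^{d,d'})$ be the class of $\BBT_n^{d,d'}$.

\begin{thm}\label{t:main}
(i) $H^i(\Disp_n^{d,d'},\Lau_n^{d,d'})=0$ for $i=0,1$.

(ii) The class $c$ has order $p^n$, and
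\[
H^2(\Disp_n^{d,d'},\Lau_n^{d,d'})\simeq
\begin{cases}
(\BZ/p^n\BZ)\cdot c&\text{if }d\ge3,\\
(\BZ/p^n\BZ)\cdot c\ \oplus\ (\BZ/p\BZ)^{\lfloor (n-1)/2\rfloor}&\text{if }d=2.
\end{cases}
\]
\end{thm}

Thus $c$ is a generator if and only if $d\ge3$ or $n\le2$. For $d\ge3$ we get a converse to Theorem~\ref{t:Drinfeld}.

\begin{cor}\label{c:converse}
Let $d\ge3$, and let $\sX$ be a gerbe over $\Disp_n^{d,d'}$ banded by $\Lau_n^{d,d'}$. The following conditions are equivalent:

(a) $\sX$ is nondegenerate;

(b) $\sX$ is not induced by a gerbe banded by $(\Lau_n^{d,d'})^{(F^{n-1})}$;

(c) there is an isomorphism $\sX\simeq\BBT_n^{d,d'}$ over $\Disp_n^{d,d'}$ which acts on the band by an element of $(\BZ/p^n\BZ)^\times$.

The isomorphism in (c) is unique up to a unique 2-isomorphism.
\end{cor}

So one could \emph{define} $\BBT_n^{d,d'}$ to be the unique nondegenerate gerbe banded by the group scheme from Theorem~\ref{t:Drinfeld}(ii).

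\subsection{The Shimurian case}
Let $G$ be a reductive group scheme over $\BZ_p$ and $\mu:\BG_m\to G$ a non-central cocharacter whose weights on $\Lie(G)$ are $\le1$. Drinfeld \cite[App.~C]{Dr} defined an $n$-smooth group scheme $\Lau_n^{G,\mu}$ on the stack $\Disp_n^{G,\mu}$ of truncated $(G,\mu)$-displays. Confirming his conjecture, Lau \cite[Thm.~A]{L25} proved that the stack $\BT_n^{G,\mu}\otimes\BF_p$ of Gardner and Madapusi \cite{GM} is a gerbe over $\Disp_n^{G,\mu}$ with this band.

\begin{thm}\label{t:Shimurian}
Suppose that the absolute root system of $G$ is irreducible of rank $\ge2$. Then $H^i(\Disp_n^{G,\mu},\Lau_n^{G,\mu})$ is zero for $i=0,1$. For $i=2$ it is cyclic of order $p^n$ and generated by the class of $\BT_n^{G,\mu}\otimes\BF_p$. Corollary~\ref{c:converse} holds for this gerbe.
\end{thm}

The theorem includes non-split groups, the types $E_6$ and $E_7$, and the prime $2$. We do not treat reducible root systems, or cocharacters defined only over an extension of $\BZ_p$. It matters that the ground field is $\BF_p$; Proposition~\ref{p:fields} computes $H^2$ over any perfect field.

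\subsection{Relation to earlier work}
For $n=1$, Drinfeld \cite{Dr1} constructed the gerbe using connections and a theorem of Artin and Milne \cite{AM}. We borrow from him the idea of using this theorem. For general $n$, Conjecture~D.8.4 of \cite{Dr} proposes a presentation of the Barsotti-Tate stack by sheared Witt vectors, and Hoff and Lau \cite{HL} proved its analog for $p$-divisible groups. These works concern one particular gerbe, whereas we classify all of them. Our arguments do not use such presentations.

\subsection{Idea of the proof}
Over the ordinary locus, a gerbe with infinitesimal band has a unique trivialization. So the gerbe is determined by the ``pole'' of this trivialization along the non-ordinary divisor $Z$. If the band is killed by $F$, the pole is the polar part of a vector-valued 1-form. We constrain its order in two ways. First, we restrict the form to a Lubin-Tate curve transversal to $Z$ and apply a theorem of Miller, Ravenel, and Wilson \cite{MRW}. This leaves one large order and a range of small ones. Second, if $d\ge3$ then a form with a small pole cannot be regular in codimension $2$. If $d=2$ there are no points of codimension $2$, and some small poles do occur.

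\subsection{Organization}
Polar parts are introduced in \S\ref{s:polar}, and the divisor $Z$ is studied in \S\ref{s:divisor}. The two constraints are obtained in \S\ref{s:LT} and \S\ref{s:vanishing}. In \S\ref{s:proofs} we combine them to prove all the statements above except those for $d=2$, which are the subject of \S\ref{s:two}.

\section{Gerbes and polar parts}\label{s:polar}
\subsection{Recollections on a theorem of Artin and Milne}\label{ss:AM}
Let $S$ be a regular $\BF_p$-scheme with finite Frobenius. The closed 1-forms constitute a subbundle $\Omega^1_{\rm cl}$ of the vector bundle $\Fr_*\Omega^1_S$. Let $A$ be a commutative finite locally free group $S$-scheme killed by $F$. Set $\fa:=\Lie(A)$, and let $\varphi:\Fr^*\fa\to\fa$ be the $p$-operation, which is also the differential of the Verschiebung $V$.

By \cite[Prop.~2.4]{AM}, the derived direct image of $A$ on the \'etale site of $S$ is the complex
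\begin{equation}\label{e:AM}
\fa\otimes\Omega^1_{\rm cl}\xrightarrow{\ C-\varphi\ }\fa\otimes\Omega^1_S
\end{equation}
placed in degrees $1,2$. Here $C$ is the Cartier operator, and the first term is viewed as a subsheaf of $\Fr^*\fa\otimes\Omega^1_S$. (In \cite{AM} the scheme is smooth. The regular case follows by Popescu's theorem.)

The 1-form attached to an $A$-torsor is obtained as follows. The torsor has a unique trivialization over $S':=\Spec\cO_S^{1/p}$. This gives a cocycle in $A(S'\times_SS')$, which one restricts to the first-order neighborhood of the diagonal.

\subsection{Polar parts}
Let $Z\subset S$ be an effective Cartier divisor. A \emph{polar form} with values in a vector bundle $\mathcal V$ is a global section of $\mathcal V\otimes(\Omega^1_S(\infty Z)/\Omega^1_S)$. Its \emph{order} is the order of its pole.

We call a commutative finite locally free group scheme \emph{layered} if it is a successive extension of finite locally free group schemes killed by $F$.

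\begin{lem}\label{l:local}
Let $A$ be a layered group scheme over $S$.

(i) $H^i_Z(S,A)=0$ for $i\le1$.

(ii) If $A$ is killed by $F$, then $H^2_Z(S,A)$ is the kernel of the map induced by \eqref{e:AM} on polar parts. In particular, it embeds in the group of polar forms with values in $\Fr^*\fa$.

(iii) If $S$ is affine, then $H^*_Z(S,A)$ does not change when the coordinate ring of $S$ is completed along $Z$.
\end{lem}

\begin{proof}
By d\'evissage, we can assume that $A$ is killed by $F$. The terms of \eqref{e:AM} are vector bundles. A vector bundle has only one local cohomology sheaf along $Z$. It sits in degree $1$, consists of polar parts, and is not affected by completion.
\end{proof}

\begin{lem}\label{l:stack}
Let $X=S/H$, where the scheme $S$ and the group $H$ are smooth over a perfect field. Let $Z\subset X$ be a divisor whose complement is a Deligne-Mumford stack of dimension~$0$. Let $A$ be a layered group scheme over $X$. Then $H^0(X,A)=H^1(X,A)=0$, and $H^2(X,A)$ is the equalizer of
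\[
H^2_Z(S,A)\rightrightarrows H^2_Z(H\times S,A).
\]
In particular, the functor $A\mapsto H^2(X,A)$ is left exact.
\end{lem}

\begin{proof}
An infinitesimal group scheme over a perfect field has no cohomology in any degree. The terms of the \v Cech nerve of an \'etale atlas of $X\setminus Z$ are disjoint unions of spectra of perfect fields. So $H^*(X\setminus Z,A)=0$ and $H^*(X,A)=H^*_Z(X,A)$. Now apply Lemma~\ref{l:local}(i) to the descent spectral sequence for $S\to X$.
\end{proof}

By a polar form on $X$ we mean a polar form on $S$ whose two pullbacks to $H\times S$ agree. Thus if $A$ is killed by $F$, a class in $H^2(X,A)$ is determined by a polar form on $X$.

\section{The non-ordinary divisor}\label{s:divisor}
\subsection{The setting}
Let $k:=\bar\BF_p$. From now on, either $(G,\mu)$ is as in Theorem~\ref{t:Shimurian}, or $G=GL(2)$ and $\mu(\lambda)=\diag(\lambda,1)$. By \cite[\S C.2, \S C.5.1]{Dr}, the pairs $(\Disp_n^{d,d'},\Lau_n^{d,d'})$ correspond to $G=GL(d)$.

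\subsubsection{Roots}
Let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be the grading of $\Lie(G)$ defined by $\mu$, and $\pr:\fg\to\fg_1$ the projection. Let $P^-,P^+,M$ be the parabolic and Levi subgroups with Lie algebras $\fg_{\le0},\fg_{\ge0},\fg_0$. The unipotent radical of $P^+$ is the vector group $\fg_1$, and we denote its embedding by $\exp$.

Choose over $\BZ_p$ a maximal torus $T\subset M$ and a Borel subgroup of $G$ between $T$ and $P^+$. Let $\Phi$ be the absolute root system, and $\Phi_1$ the set of roots of $\fg_1$. Exactly one simple root $\alpha$ lies in $\Phi_1$. The Frobenius acts on $\Phi$ by a diagram automorphism $\tau$. It fixes $\alpha$, so $\tau^2=1$.

The root $\alpha$ is long, so $\langle\beta,\alpha^\vee\rangle\in\{0,\pm1\}$ for all roots $\beta\ne\pm\alpha$. The sum of two elements of $\Phi_1$ is not a root, so $\langle\beta,\alpha^\vee\rangle\ge0$ for $\beta\in\Phi_1$. Hence
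\[
\fg_1=\fl_0\oplus\fl_1\oplus\fl_2,\qquad\fl_2=\fg_\alpha,
\]
where $\alpha^\vee$ has weight $e$ on $\fl_e$.

\subsubsection{The homomorphism $\iota$}
A generator $x_\alpha\in\fg_\alpha$ defines a homomorphism $SL(2)\to G$. Extend it to $\iota:GL(2)\to G$ by $\diag(\lambda,1)\mapsto\mu(\lambda)$, and set
\[
s:=\iota\begin{pmatrix}0&1\\1&0\end{pmatrix}\in G(\BZ_p).
\]
The element $\iota(\diag(a,b))$ acts on $\fl_e$ by $ab^{1-e}$. The group $GL(2)$ acts on $\fl_0$ by the determinant. For nonzero $x\in\fl_1$, the vectors $x,\Ad_sx$ form the standard basis of a copy of the standard representation.

\subsubsection{The stack}
Let $S:=G(W_n)$ and $X:=\Disp_n^{G,\mu}$. Then $X=S/\BP_n^G$, where $\BP_n^G\subset S\times S$ is a smooth subgroup of dimension $n\dim G$ acting by $(g,h)\cdot U=hUg^{-1}$; see \cite{L21} and \cite[\S C.2]{Dr}. This subgroup is defined functorially for any smooth affine group with a $\BG_m$-action. For $\BG_a$ of weight $i\le1$, it consists of the pairs
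\begin{equation}\label{e:BP}
(g,h)=(y,Vy)\ \text{ if }i=1,\qquad (g,h)=(p^{-i}Fy,y)\ \text{ if }i\le0.
\end{equation}
The group $\BP_n^G$ contains $(F(h),h)$ for $h\in M(W_n)$. Its image in $G\times G$ consists of the pairs $(g,h)\in P^+\times P^-$ whose $M$-components satisfy $g_M=F(h_M)$.

\subsubsection{The group scheme}
For $0\le j\le n$ let $L_j:=(\Lau_n^{G,\mu})^{(F^j)}$, and for $j\ge1$ let $A_j:=L_j/L_{j-1}$. By $n$-smoothness, $F^{j-1}$ identifies $A_j$ with $(\Fr^{j-1})^*L_1$. In particular, each $L_j$ is layered.

Let $\cL:=\Lie(L_n)$ and $\cL^{(j)}:=(\Fr^j)^*\cL$, so that $\Fr^*\Lie(A_j)=\cL^{(j)}$. By \cite[Lemma~7.1.5, \S C.6]{Dr}, $\cL$ is the bundle $\fg_1\otimes\cO_S$ on which $(g,h)$ acts through $h_M$. At a point $U$, the map $\varphi:\cL^{(1)}\to\cL$ equals $\pr\circ\Ad_U$.

\subsection{The divisor and its normal bundle}\label{ss:normal}
Since $P^+$ is a maximal parabolic, the complement of the big cell $P^-P^+$ in $G\otimes\BF_p$ is a geometrically irreducible divisor, and $P^-sP^+$ is open in it. Let $Z\subset X$ be the preimage of this reduced divisor under $X\to P^-\backslash G/P^+$. Let $Z'\subset Z$ be the preimage of $P^-sP^+$. We use the same letters for the preimages in $S$.

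A representation of the smooth connected group $P^-\cap sP^+s^{-1}$ defines a vector bundle on $Z'$. The bundles $\cL$ and $\cL^{(1)}$ correspond to $\fg/\fg_{\le0}$ and $\Ad_s\fg_1$. The normal bundle $N$ of $Z'$ corresponds to the line $\fg/(\fg_{\le0}+\Ad_s\fg_{\ge0})$, which has weight $\alpha$. The line $\fg_{-1}\cap\Ad_s\fg_1$ has weight $-\alpha$. So on $Z'$ we have maps
\begin{equation}\label{e:subquotient}
N^{-1}\hookrightarrow\cL^{(1)},\qquad\cL\twoheadrightarrow N.
\end{equation}
Their fibers at $s$ are the inclusion of $\fl_2$ and the projection onto $\fl_2$. The composition $N^{-1}\to\cL^{(1)}\to N^p$ is a section
\[
\theta\in H^0(Z',N^{p+1}),\qquad\theta(s)\ne0.
\]
It is an example of a generalized Hasse invariant, cf.~\cite{GK}.

\subsection{The tangent complex}\label{ss:tangent}
Let $U\in S(k)$ and $I:=\ker(W_n(k[\varepsilon]/(\varepsilon^2))\to W_n(k))$. Right translation identifies $T_US$ with $\fg\otimes I$. Since $F$ kills $I$, formula \eqref{e:BP} shows that $\Lie(\BP_n^G)$ consists of the pairs $(y,Vy+z)$ with $y\in\fg_1\otimes I$ and $z\in\fg_{\le0}\otimes I$. The differential of the orbit map takes such a pair to $Vy+z-\Ad_Uy$. Thus the tangent complex of $X$ at $U$ is quasi-isomorphic to
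\begin{equation}\label{e:tangent}
\fg_1\otimes I\xrightarrow{\ V-\pr\circ\Ad_U\ }\fg_1\otimes I.
\end{equation}

If $U\notin Z$, then $\pr\circ\Ad_U$ is bijective on each step of the $V$-adic filtration, so \eqref{e:tangent} is acyclic. Hence \emph{Lemma~\ref{l:stack} applies to $(X,Z)$}. This proves the statements about $H^0$ and $H^1$ in Theorems~\ref{t:main} and \ref{t:Shimurian}.

The map $\pr\circ\Ad_s$ is $-1$ on $\fl_0$ and zero on $\fl_1\oplus\fl_2$. So the projection $S\to G$ induces an isomorphism
\begin{equation}\label{e:tangent at s}
T_sS/\Lie(\BP_n^G)\simeq\bigl(\fg/(\fg_{\le0}+\fl_0)\bigr)\otimes k=(\fl_1\oplus\fl_2)\otimes k.
\end{equation}
The tangent space to $Z'$ is the preimage of $\fl_1\otimes k$.

\subsection{The generic point of $Z$}
\begin{lem}\label{l:dense}
The $\BP_n^G$-orbit of $s$ is dense in $Z$, and the stabilizer of $s$ has dimension~$1$.
\end{lem}

\begin{proof}
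Since $\dim\BP_n^G=\dim S$, it suffices to prove the second statement. The stabilizer is defined by the equation $h=sgs^{-1}$.

If $G=GL(2)$ then
\[
h=\begin{pmatrix}x&Vy\\z&w\end{pmatrix},\qquad g=\begin{pmatrix}Fx&y\\pFz&Fw\end{pmatrix},
\]
and the equation reads $w=Fx$, $x=Fw$, $z=y$, $V(y-F^2y)=0$. The last Witt component of $y$ is arbitrary, and the other components of $x,y$ take finitely many values. So the dimension is $1$.

Next, let $G_\alpha\supset T$ be the Levi subgroup with roots $\pm\alpha$. By \eqref{e:tangent}, the morphism $\Disp_n^{2,1}\to\Disp_n^{G_\alpha,\mu}$ defined by $\iota$ is \'etale. So the stabilizer for $G_\alpha$ also has dimension $1$.

In general, let $R^+$ (resp.~$R^-$) be the unipotent group whose roots are the positive (resp.~negative) roots other than $\pm\alpha$. The product map
\[
\BP_n^{R^-}\times\BP_n^{G_\alpha}\times\BP_n^{R^+}\to\BP_n^G
\]
is a monomorphism of smooth schemes of equal dimension, hence an open immersion. Since $s$ normalizes $R^\pm$ and $G_\alpha$, a product stabilizes $s$ if and only if its three factors do. It remains to show that $h=sgs^{-1}$ has finitely many solutions in $\BP_n^{R^\pm}(k)$.

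Filter $R^\pm$ by the sum of the coefficients of the simple roots other than $\alpha$. It suffices to treat the successive quotients, which are vector groups. They are direct sums of lines of some weight $i$, on which $s=\pm1$, and of planes with a basis of weights $i,i-1$, permuted by $s$. By \eqref{e:BP}, a line gives one of the equations
\[
Vy=\pm y,\qquad y=\pm Fy,\qquad y=\pm pFy,
\]
and a plane gives $Vy=Fy$ or $y=pF^2y$. Each of them has finitely many solutions in $W_n(k)$.
\end{proof}

In particular, a section of a vector bundle on the stack $Z$ or $Z'$ is determined by its value at $s$.

\subsection{Leading terms}
Let $j\ge1$, and let $\eta$ be a polar form on $X$ of order $m\ge1$ with values in $\cL^{(j)}$. Its leading term is a section $\bar\eta$ of $\cL^{(j)}\otimes N^m\otimes\Omega^1_S|_{Z'}$.

\begin{prop}\label{p:leading}
The section $\bar\eta$ takes values in the conormal bundle $N^{-1}\subset\Omega^1_S|_{Z'}$. Thus it is a section $\sigma$ of $\cL^{(j)}\otimes N^{m-1}$ on the stack $Z'$. Moreover, $\sigma(s)\ne0$.
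\end{prop}

\begin{proof}
The two pullbacks of $\eta$ to $\BP_n^G\times S$ agree. So $\bar\eta$ is equivariant and kills the vector fields coming from $\Lie(\BP_n^G)$. Thus $\bar\eta(s)$ is a linear map from the space \eqref{e:tangent at s} to the fiber of $\cL^{(j)}\otimes N^m$, and it commutes with the stabilizer group scheme of $s$. By Lemma~\ref{l:dense}, we have $\bar\eta(s)\ne0$, and it is enough to show that $\bar\eta(s)$ kills every $x\in\fl_1$.

Let $u(y):=\exp(yx)$ and $u'(y):=su(y)s^{-1}$. These one-parameter subgroups have $\mu$-weights $1$ and $0$. Looking at the weights of $\mu$ and $\alpha^\vee$, we see that their commutators lie in $\exp(\fl_0)$. Let $R:=k[\varepsilon]/(\varepsilon^{p^n})$ and
\[
y:=(\varepsilon^{p^{n-1}},\ldots,\varepsilon^p,\varepsilon)\in W_n(R).
\]
Then $Fy=Vy$, $y_0\ne0$, and $y_0^p=0$. For $z\in\fl_0\otimes W_n(R)$ set
\[
g:=u(y)\,u'(Fy)\exp(z),\qquad h:=u(Vy)\,u'(y)\exp(Vz).
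\]
Then $(g,h)\in\BP_n^G(R)$ and $sgs^{-1}=u'(y)\,u(Vy)\exp(-z)$. Since $1+V$ is bijective, we can choose $z$ so that $h=sgs^{-1}$.

The image of $h$ in $G(R)$ is $u'(y_0)$. It acts trivially on the fiber of $N$ because it is unipotent, and on the fiber of $\cL^{(j)}$ because $y_0^p=0$. On the space \eqref{e:tangent at s}, it takes $x_\alpha$ to $x_\alpha-y_0x$. So $\bar\eta(s)$ kills $x$.
\end{proof}

\section{The Lubin-Tate curve}\label{s:LT}
\subsection{The curve}\label{ss:curve}
Let $\cO:=k[[t]]$ and $K:=k((t))$. The matrix $\left(\begin{smallmatrix}[t]&1\\1&0\end{smallmatrix}\right)$ is the display of a $p$-divisible group $\cE$ over $\BF_p[[t]]$. Its closed fiber is supersingular of height $2$, and $\cE$ is the universal deformation of this fiber in characteristic $p$; see \cite[\S2.2]{Zi} and \cite{L13}. Let $\Gamma$ be the automorphism group of the geometric closed fiber. This is the unit group of the maximal order in the quaternion division algebra over $\BQ_p$. It acts on the pair $(\cO,\cE\otimes\cO)$, and it acts on $t\cO/t^2\cO$ by a character $\chi$ of order $p+1$.

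We get a $\Gamma$-invariant morphism
\[
\rho:\Spec\cO\to\Disp_n^{2,1}\xrightarrow{\ \iota\ }X.
\]
It sends the closed point to $s$. It is transversal to $Z$ because its tangent vector in $G$ is $x_\alpha$.

We have $\rho^*\cL=\bigoplus_e\fl_e\otimes\Lambda_e$, where $\Lambda_e$ is the $\Gamma$-equivariant line bundle attached to the character $ab^{1-e}$. On the $e$-th summand $\varphi=\pm t^e$. So we have equivariant isomorphisms
\begin{equation}\label{e:Lambda}
\Lambda_e^{p-1}\simeq t^e\cO,\qquad\Omega^1_\cO\simeq\Lambda_2^{-1}.
\end{equation}
The second one is the Kodaira-Spencer isomorphism, since $\Lambda_2=\Lie(\cE)\otimes\Lie(\cE^\vee)$.

\subsection{Recollections on a theorem of Miller, Ravenel, and Wilson}
Let $\omega$ be the dual of $\Lie(\cE)$, and $v_1\in\omega^{p-1}$ the Hasse invariant. By Morava's change of rings theorem \cite{De}, the space $\bigoplus_{w\in\BZ}(\omega^w\otimes K/\cO)^\Gamma$ is obtained by extension of scalars from the group denoted by $H^0M^1_1$ in \cite{MRW}. This group is computed in \cite[\S5]{MRW}; see also \cite[Thm.~5.2.13]{Ra}.

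\begin{thm}[Miller-Ravenel-Wilson]
The above space has a basis consisting of the elements $v_1^{-m}$ with $m\ge1$ and the elements $x_i^l/v_1^m$ with $i\ge0$, $l\in\BZ\setminus p\BZ$, $1\le m\le a_i$. Here $x_i$ is a certain generator of $\omega^{p^i(p^2-1)}$. One has $a_0=1$ and $a_i=p^i+p^{i-1}-1$ for $i\ge1$, except that $a_i=3\cdot2^{i-1}$ if $p=2$ and $i\ge2$.
\end{thm}

We only use the following consequence.

\begin{cor}\label{c:MRW}
Let $m\ge1$. Let $y\in K^\times$ have valuation $\nu\ne0$ and satisfy $\gamma(y)/y\in1+t^m\cO$ for all $\gamma\in\Gamma$. Then $p+1$ divides $\nu$, and
\[
pm\le(p+1)p^i\le|\nu|,\qquad\text{where }i:=\operatorname{ord}_p\nu.
\]
\end{cor}

\begin{proof}
The element $yv_1^{-\nu-m}$ is an invariant with a pole of order $m$ and weight $-(p-1)(\nu+m)$. Basis elements of the same weight have poles of distinct orders. So some basis element has this weight and this order. For it, $(p+1)p^il=-\nu$ and $m\le a_i\le(1+1/p)p^i$.
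\end{proof}

\subsection{The possible orders}
Let $j\ge1$ and $m_j:=2(1+p+\ldots+p^{j-1})$.

\begin{lem}\label{l:orders}
Suppose that there is a $\Gamma$-invariant polar form on $\Spec\cO$ of order $m\ge1$ with values in $\Lambda_e^{p^j}$.

(i) If $e=0$ then $m=1$.

(ii) If $e=1$ then $m<p^j/(p-1)$.

(iii) If $e=2$ then $m=m_j$ or $m\le p^{j-1}$. The second case does not occur for $j=1$.
\end{lem}

\begin{proof}
Represent the polar form by a meromorphic form. Each element of $\Gamma$ multiplies it by an element of $1+t^m\cO$. By \eqref{e:Lambda}, its $(p-1)$-th power is an element of $K$ of valuation
\[
\nu=ep^j-2-(p-1)m.
\]
We apply Corollary~\ref{c:MRW} to it. If $e=0$ we get $pm\le(p-1)m+2$, so $m\le2$. The value $m=2$ is impossible because $p+1$ does not divide $2p$. If $e=1$ and $\nu<0$ then $|\nu|<pm$, which is impossible. So $\nu\ge0$, and (ii) follows.

If $e=2$, the form itself is an element of $K$ of valuation $\nu=m_j-m$, because $\Lambda_2^{p^j-1}\simeq t^{m_j}\cO$. Again, $\nu<0$ is impossible. Suppose that $\nu>0$ and $m>p^{j-1}$. Then $(p+1)p^i>p^j$, so $i\ge j-1$ and $m\le m_j-(p+1)p^{j-1}$. Since $m_j<4p^{j-1}$, this gives $m<p^{j-1}$, a contradiction. Finally, if $j=m=1$ then $\nu=1$ is not divisible by $p+1$.
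\end{proof}

\section{A vanishing statement on $Z'$}\label{s:vanishing}
In this section and the next one, $\Phi$ has rank $\ge2$.

\subsection{Formulation of the result}
\begin{prop}\label{p:vanishing}
Let $j\ge1$ and $r\ge0$. Let $\sigma$ be a section of $\cL^{(j)}\otimes N^r$ on the stack $Z'$, and let $\sigma_e$ be the $\fl_e$-component of $\sigma(s)$.

(i) If $r=0$ then $\sigma_0=0$.

(ii) If $r<p^j/(p-1)$ then $\sigma_1=0$.

(iii) If $r<p^{j-1}$ and $\sigma_0=\sigma_1=0$ then $\sigma=0$.
\end{prop}

\subsection{Positivity of $N$}
\begin{lem}\label{l:negative}
A line bundle on the stack $Z'\otimes k$ whose class in $\Pic\otimes\BQ$ is a negative multiple of $N$ has no nonzero sections.
\end{lem}

\begin{proof}
We first show that $\theta$ has a zero. Let $s'\in M(W_n(k))$ represent the reflection in a simple root adjacent to $\alpha$, and consider the maps \eqref{e:subquotient} at $U:=ss'\in Z'$. The second map is still the projection onto $\fg_\alpha$. The image of the first one is $\fg_1\cap\Ad_U^{-1}\fg_{-1}=\fg_{s'\alpha}$. Since $s'\alpha\ne\alpha$, we get $\theta(U)=0$.

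Now let $f$ be a section of the line bundle. For suitable $a,b>0$, the product $f^a\theta^b$ is a function on the stack. It is constant by Lemma~\ref{l:dense}, and it vanishes at $U$. Since $Z'\otimes k$ is integral and $\theta\ne0$, we get $f=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:vanishing}}
\subsubsection{Proof of (i)}
View $\varphi$ as a $p$-linear endomorphism of $\cL$. It acts on $H^0(Z',\cL)$. This set is finite because it embeds in the fiber of $\cL$ at the $\BF_p$-point $s$.

Suppose that $\sigma_0\ne0$. At $s$, the map $\varphi$ is invertible on $\fl_0$. So no power of $\varphi$ kills the image of $\sigma$ under $\varphi^j:\cL^{(j)}\to\cL$. By finiteness, there is a nonzero $f\in H^0(Z',\cL)$ with $\varphi^a(f)=f$ for some $a>0$. This equation shows that if $f$ vanished at a point, it would vanish there to infinite order. So $f$ has no zeros, and $\varphi$ is not nilpotent at any point of $Z'$.

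On the other hand, let $w$ be a twisted Coxeter element beginning with the reflection in $\alpha$. This means that $w$ is a product of simple reflections, one from each $\tau$-orbit. It has a representative in $sM(W_n(k))\subset Z'$. At this point, $\varphi$ maps $\fg_\beta$ to $\fg_{w\tau\beta}$ if $w\tau\beta\in\Phi_1$, and to zero otherwise. The operator $w\tau$ has no nonzero fixed vector in $\BQ\Phi$, see \cite[\S7]{Sp}. So each of its orbits has sum zero and cannot be contained in $\Phi_1$. Hence $\varphi$ is nilpotent at this point, a contradiction. \qed

\subsubsection{Proof of (ii)}
Let $\beta$ be a root of $\fl_1$. We show that the $\beta$-coordinate of $\sigma(s)$ is zero.

Suppose first that $\tau\beta\ne\beta$. Let $\zeta\in W(k)$ be a primitive $(p+1)$-th root of unity, and $h:=(\beta^\vee-\tau\beta^\vee)(\zeta)$. Then $F(h)=h$ and $\alpha(h)=1$. So $(h,h)$ stabilizes $s$ and acts trivially on the fiber of $N$. It acts on $\fg_\beta$ by $\zeta$ or $\zeta^2$, because $\langle\beta,\tau\beta^\vee\rangle\in\{0,1\}$. Neither is $1$, so the coordinate vanishes.

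Now suppose that $\tau\beta=\beta$. Let $G'\supset T$ be the Levi subgroup with root system $\Phi\cap(\BQ\alpha+\BQ\beta)$. The pullback of $\cL$ to $\Disp_n^{G',\mu}$ contains the analogous bundle for $G'$ as a direct summand, and $N$ pulls back to $N$. So we can replace $G$ by $G'$. Then $\tau=1$, and $\Phi$ has type $A_2$ or $B_2$, with simple roots $\alpha$ and $\alpha':=\beta-\alpha$.

The group $P^-\cap sP^+s^{-1}$ is now solvable. So each character $\lambda$ of $T$ defines a class $[\lambda]\in\Pic(Z'\otimes k)\otimes\BQ$, and $[\alpha]=N$. Let $\varpi\in\BQ\Phi$ be the fundamental weight attached to $\alpha$. A multiple of $\varpi$ is a character of $M$, so the relation $g_M=F(h_M)$ gives $[s\varpi]=p[\varpi]$. Since $s\varpi=\varpi-\alpha$, we get $[\varpi]=-N/(p-1)$.

The weights of $\Ad_s\fg_1$ other than $-\alpha$ and their classes are as follows:
\[
\begin{array}{lll}
A_2:&\alpha'=3\varpi-2\alpha,&-\frac{2p+1}{p-1}N;\\[3pt]
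B_2:&\alpha'=\varpi-\alpha,&-\frac{p}{p-1}N;\\[3pt]
B_2:&\alpha+2\alpha'=2\varpi-\alpha,\qquad&-\frac{p+1}{p-1}N.
\end{array}
\]
So for $r<p^j/(p-1)$, the bundle $(\cL^{(j)}/N^{-p^{j-1}})\otimes N^r$ is filtered by line bundles to which Lemma~\ref{l:negative} applies. Thus $\sigma$ lies in $N^{r-p^{j-1}}$, whose fiber at $s$ is $\fl_2$. \qed

\subsubsection{Proof of (iii)}
By Lemma~\ref{l:dense}, $\sigma$ is a section of the subbundle $N^{r-p^{j-1}}$. It vanishes by Lemma~\ref{l:negative}. \qed

\section{Proofs of the main results in rank $\ge2$}\label{s:proofs}
\subsection{The upper bound}
\begin{prop}\label{p:one-dimensional}
Let $j\ge1$. The $\BF_p$-vector space of polar forms on $X$ with values in $\cL^{(j)}$ has dimension $\le1$. If $\eta$ is a nonzero element, then both $\eta$ and the $\fl_2$-component of $\rho^*\eta$ have order $m_j$.
\end{prop}

\begin{proof}
Let $\eta\ne0$ have order $m$ and leading term $\sigma$, see Proposition~\ref{p:leading}. Since $\rho$ is transversal to $Z$, the leading term of $\rho^*\eta$ is $\sigma(s)t^{-m}dt$. So whenever $\sigma_e\ne0$, Lemma~\ref{l:orders} applies to the pair $(e,m)$. We compare it with Proposition~\ref{p:vanishing} for $r=m-1$.

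Parts (i) of the two statements show that $\sigma_0=0$, and parts (ii) show that $\sigma_1=0$. Hence $\sigma_2\ne0$, and parts (iii) show that $m=m_j$. So the linear map taking $\eta$ to the coefficient of $t^{-m_j}dt$ in the $\fl_2$-component of $\rho^*\eta$ is injective. This coefficient lies in $\BF_p$ because $\rho$ is defined over $\BF_p[[t]]$.
\end{proof}

By Lemmas~\ref{l:local} and \ref{l:stack}, we get $|H^2(X,A_j)|\le p$ for all $j$, and therefore
\begin{equation}\label{e:upper}
|H^2(X,L_n)|\le p^n.
\end{equation}

\subsection{Nondegenerate gerbes}
The next lemma is also valid for $GL(2)$.

\begin{lem}\label{l:nondegenerate}
The class of a nondegenerate gerbe $\sX\to X$ banded by $L_n$ has nonzero image in $H^2(X,A_n)$.
\end{lem}

\begin{proof}
Let $H$ be the automorphism group scheme of a $k$-point of $\sX$ over $s$. By nondegeneracy, $\dim\Lie(H)=\operatorname{rank}\fg_1$ and $H^{(F^{n-1})}=L_{n-1}$ (we omit the restriction to $s$ from the notation). So $F^{n-1}$ embeds $H/L_{n-1}$ in a Frobenius twist of $H$, and
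\[
\dim\Lie(H/L_{n-1})\le\operatorname{rank}\fg_1.
\]
If the induced $A_n$-gerbe were neutral, we would have $H/L_{n-1}\simeq A_n\rtimes\AAut(s)$. This is impossible because $\dim\Lie(A_n)=\operatorname{rank}\fg_1$ and $\dim\AAut(s)=1$.
\end{proof}

\begin{lem}\label{l:GM}
The gerbe $\BT_n^{G,\mu}\otimes\BF_p\to X$ is nondegenerate.
\end{lem}

\begin{proof}
Let $y$ be a point with values in an algebraically closed field $\kappa$. Apply the Grothendieck-Messing theory of \cite[Thm.~G]{GM} to $\kappa[\varepsilon]/(\varepsilon^2)\to\kappa$, with the trivial divided powers. It identifies deformations of $y$ with deformations of the Hodge filtration modulo $p^n$ in the derived sense. These form the Picard groupoid of the complex $\fg_1\otimes\kappa\xrightarrow{p^n}\fg_1\otimes\kappa$. So $\Lie\AAut(y)\simeq\fg_1\otimes\kappa$.

Thus the kernel of $F^n$ in the inertia is a finite group scheme which contains $L_n$ and has the same Lie algebra at each point. By \cite[Lemma~2.2.4]{Dr}, it equals $L_n$.
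\end{proof}

\subsection{Proofs of Theorem~\ref{t:Shimurian}, Theorem~\ref{t:main} for $d\ge3$, and Corollary~\ref{c:converse}}
Let $b\in H^2(X,L_n)$ be a class with nonzero image in $H^2(X,A_n)$, and let $\eta$ be the polar form of this image. Multiplication by $p^{n-1}$ on $L_n$ is the composition
\[
L_n\twoheadrightarrow A_n\xrightarrow{\ V^{n-1}\ }L_1\hookrightarrow L_n.
\]
The middle arrow multiplies the $\fl_2$-component of $\rho^*\eta$ by $\pm t^{2(p+\ldots+p^{n-1})}=\pm t^{m_n-2}$. By Proposition~\ref{p:one-dimensional}, a double pole remains. The last arrow is injective on $H^2$. So $p^{n-1}b\ne0$. By \eqref{e:upper}, the group $H^2(X,L_n)$ is cyclic of order $p^n$ and generated by $b$.

By Lemma~\ref{l:nondegenerate}, this applies to the class of any nondegenerate gerbe. In particular, it applies to $\BBT_n^{d,d'}$ (Theorem~\ref{t:Drinfeld}) and to $\BT_n^{G,\mu}\otimes\BF_p$ (Lemma~\ref{l:GM}). This proves the two theorems.

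In Corollary~\ref{c:converse} and its Shimurian version, the implication (a)$\Rightarrow$(b) is Lemma~\ref{l:nondegenerate}. If (b) holds then the class of $\sX$ is a generator, which gives (c). Clearly (c)$\Rightarrow$(a). The scalar in (c) is determined by the two classes, and the rest of the uniqueness statement is the vanishing of $H^1$ and $H^0$. \qed

\subsection{Other ground fields}
\begin{prop}\label{p:fields}
For a perfect field $\kappa\supset\BF_p$ one has $H^2(X\otimes\kappa,L_n)\simeq\BZ/p^n\BZ\oplus\kappa/\BF_p$.
\end{prop}

\begin{proof}
Let $\eta_j$ be the polar form of a nonzero class in $H^2(X,A_j)$, so that $C\eta_j=\varphi\eta_j$. Polar forms commute with extension of scalars. So by Lemma~\ref{l:local}(ii), $H^2(X\otimes\kappa,A_j)$ consists of the forms $a\eta_j$ with $a\in\kappa$ and $(a^{1/p}-a)\varphi\eta_j=0$. If $j\ge2$ then $\varphi\eta_j\ne0$ because $m_j>2p^{j-1}$, and hence $a\in\BF_p$.

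We claim that $C\eta_1=0$. The form $\eta_1$ has order $2$ and a conormal leading term. So locally near $Z'=\{t=0\}$ it is represented by $t^{-p}\eta'$, where $\eta'$ is regular, closed, and pulls back to zero on $Z'$. Then $C\eta_1=t^{-1}C\eta'$, and $C\eta'$ also pulls back to zero. So $C\eta_1$ is given by a section of $\cL$ on $Z'$. Its Frobenius pullback vanishes by Proposition~\ref{p:vanishing} with $j=1$, $r=0$. This proves the claim.

Thus $H^2(X\otimes\kappa,L_1)\simeq\kappa$. Together with $H^2(X,L_n)$, this subgroup generates $H^2(X\otimes\kappa,L_n)$, and the intersection of the two subgroups is $\BF_p$.
\end{proof}

\section{The case $d=2$}\label{s:two}
Now let $X=\Disp_n^{2,1}$. Then $Z=Z'$ is the supersingular locus, $\cL|_Z=N$, and $\theta$ trivializes $N^{p+1}$. Set $H_j:=H^2(X,L_j)$ and $H:=H_n$, so that $H_1\subset\ldots\subset H_n$.

\subsection{The order of $c$}\label{ss:order}
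By \cite[\S5.4]{Dr}, $L_j$ is the pullback of $\Lau_j^{2,1}$. The identification takes an endomorphism $f$ of the $p^j$-torsion to $f\circ p^{n-j}$. So the truncation morphism $\BBT_n^{2,1}\to\BBT_1^{2,1}$ acts on the bands by $p^{n-1}:L_n\to L_1$. Hence $p^{n-1}c\in H_1$ is the pullback of the class of $\BBT_1^{2,1}$. The latter is nonzero by Lemma~\ref{l:nondegenerate}, and its polar form stays nonzero after pullback along the smooth surjection $X\to\Disp_1^{2,1}$. Thus $c$ has order $p^n$.

By Proposition~\ref{p:leading} and Lemma~\ref{l:orders}(iii), every nonzero polar form with values in $\cL^{(1)}$ has order $2$. Looking at the leading coefficient, we get $|H_1|=p$.

\subsection{The Lau group scheme near $Z$}
\begin{lem}\label{l:linear}
(i) $L_n|_Z$ is canonically isomorphic to the kernel of $F^n$ in the vector group $N$.

(ii) The map $V:\Fr^*L_n\to L_n$ vanishes over $2Z$.
\end{lem}

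\begin{proof}
The kernels of $F^n$ in the universal truncated Barsotti-Tate group and in its dual descend to group schemes $\cA,\cB$ on $X$. For $a,b\in\{0,1\}$ set
\[
L^{a,b}:=\HHom\bigl((\Fr^b)^*\cB^*,(\Fr^a)^*\cA\bigr)^{(F^n)}.
\]
By \cite[Thm.~4.4.2, Prop.~8.1.1, Prop.~9.2.1]{Dr}, these group schemes are $n$-smooth of rank $1$, $L^{0,0}=L_n$, and $L^{1,1}=\Fr^*L_n$.

Over $Z$, the subgroup $\cA^{(F)}\subset\cA$ and the quotient $(\cB^{(F)})^*$ of $\cB^*$ are locally isomorphic to $\alpha_p$. The homomorphisms which factor through them form a one-dimensional vector group, because $\HHom(\alpha_p,\alpha_p)=\BG_a$. The kernel of $F^n$ in this vector group is a closed subgroup of $L^{a,b}|_Z$ of order $p^n$, so it equals $L^{a,b}|_Z$. This proves (i).

It also shows that the two maps
\[
L^{1,1}\to L^{1,0},\quad f\mapsto f\circ F,\qquad\qquad L^{1,0}\to L^{0,0},\quad f\mapsto V\circ f
\]
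vanish over $Z$. So their composition $V'$ vanishes over $2Z$. We have $V'F=p=VF$, so $V'=V$ on the image of $F$, which is $\Fr^*L_{n-1}$. Applying this at level $n+1$, we get (ii).
\end{proof}

\subsection{The upper bound}
\subsubsection{A formal group}
The pullbacks of the group schemes $\Lau_j^{2,1}$ via $\cE$ are the Frobenius kernels of a one-dimensional formal Lie group $\fF$, see \cite[\S2.2.10]{Dr}. We denote them by $L_j$ for all $j$. The group $\fF$ is defined over $\BF_p[[t]]$. Over $\cO$ it is $\Gamma$-equivariant, with Lie algebra $\Lambda_2$. Choose a coordinate $y$ on $\fF$ over $\BF_p[[t]]$. By Lemma~\ref{l:linear}(ii) and \S\ref{ss:curve}, multiplication by $p$ has the form
\begin{equation}\label{e:p-series}
y\mapsto t^2f(y^p),\qquad f(0)=0,\quad f'(0)\in\cO^\times.
\end{equation}

Let $\tilde\cO:=\bigcup_j\cO^{1/p^j}$, with the valuation $v$ such that $v(t)=1$. Let $\fm\subset\cO$ and $\fn\subset\tilde\cO$ be the maximal ideals. Since $\fF$-torsors over $\Spf\cO$ are trivial, every $L_j$-torsor over $\cO$ is a fiber of $F^j:\fF\to(\Fr^j)^*\fF$. Hence
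\begin{equation}\label{e:integral}
H^1(\cO,L_j)=\fF(\fm^{1/p^j})/\fF(\fm).
\end{equation}
The union of these groups is $\fF(\fn)/\fF(\fm)$. Let $Q_r$ be its reduction modulo $p^r$. By \eqref{e:p-series},
\[
Q_1=\fF(\fn)/(\fF(\fm)+\fF(t^2\fn)),\qquad Q_2=\fF(\fn)/(\fF(\fm)+\fF(t^{2+2p}\fn)).
\]

\begin{lem}\label{l:perfect}
Let $y\in\Lambda_2\otimes\tilde\cO$ have valuation $\nu$ and be $\Gamma$-invariant modulo $t^a$, where $a>\nu$ is an integer. Then $\nu-1\in(p+1)\BZ[1/p]$ and
\[
a-\nu\le(1+1/p)\,p^{\operatorname{ord}_p((p-1)\nu+2)}.
\]
\end{lem}

\begin{proof}
By \eqref{e:Lambda}, $\Gamma$ acts on the leading term of $y$ by $\chi^{\nu-1}$. This gives the first statement. For large $l$, the power $y^{(p-1)p^l}$ is an element of $K$ of valuation $p^l((p-1)\nu+2)$. Apply Corollary~\ref{c:MRW} to it with $m=p^l(a-\nu)$.
\end{proof}

\begin{lem}\label{l:Q}
(i) A nonzero element of $Q_1^\Gamma$ has a representative of valuation $2-p^{-i}$, where $i\ge2$ is even.

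(ii) The map $Q_2^\Gamma\to Q_1$ is zero.
\end{lem}

\begin{proof}
For ideals $I^2\subset J\subset I\subset\fn$, we have an equivariant isomorphism $\fF(I)/\fF(J)\simeq\Lambda_2\otimes I/J$. By Lemma~\ref{l:linear}(i), the same is true for $I=\fn$, $J=t\tilde\cO$.

(i) Subtracting an element of $\fF(\fm)$, we get a representative $y$ whose valuation $\nu$ lies in $(0,1)$ or in $(1,2)$. In the first case, $y$ is invariant modulo $t$. In the second case, the differences $\gamma y-y$ have valuation $>1$ and lie in $\fF(\fm)+\fF(t^2\fn)$, so $y$ is invariant modulo $t^2$. Thus Lemma~\ref{l:perfect} applies with $a=\lceil\nu\rceil$.

Let $p^i>1$ be the denominator of $\nu$. We get $a-\nu<2p^{-i}$, so $\nu=a-p^{-i}$. The first statement of Lemma~\ref{l:perfect} becomes $a-1\equiv(-1)^i\pmod{p+1}$. Hence $a=2$ and $i$ is even.

(ii) We first check that the continuous cohomology group $H^1(\Gamma,k(\chi))$ has dimension $\le1$. Let $\Pi$ be a uniformizer of the quaternion algebra, and $\Gamma_i\subset\Gamma$ the group of units congruent to $1$ modulo $\Pi^i$. Our group consists of the continuous homomorphisms $\Gamma_1\to k(\chi)$ which commute with $\Gamma/\Gamma_1=\BF_{p^2}^\times$. For even $i$, the action of $\BF_{p^2}^\times$ on $\Gamma_i/\Gamma_{i+1}$ is trivial. For odd $i\ge3$, this quotient is generated by the commutators
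\[
[1+a\Pi,1+b\Pi^{i-1}]\equiv1+a(b^p-b)\Pi^i.
\]
By descending induction, our homomorphisms factor through $\Gamma_1/\Gamma_2$. The bound follows because $(\Gamma_1/\Gamma_2)\otimes k$ is a sum of two distinct characters.

Next, consider the extension
\[
0\to t^2\Lambda_2/t^3\Lambda_2\to t\Lambda_2/t^3\Lambda_2\to t\Lambda_2/t^2\Lambda_2\to0
\]
of the trivial representation by $k(\chi)$. It does not split, by Lemma~\ref{l:perfect} with $\nu=1$ and $a=3$. So every cocycle with values in $t^2\Lambda_2/t^3\Lambda_2$ is the coboundary of an element of $t\Lambda_2/t^3\Lambda_2$.

Now suppose that a class in $Q_2^\Gamma$ has nonzero image in $Q_1$. By the proof of (i), it has a representative $y$ with $v(y)=2-p^{-i}>3/2$. Modulo $t^3$, we can view $y$ as an element of $\Lambda_2\otimes\tilde\cO$. Then $\gamma\mapsto\gamma y-y$ is a cocycle with values in $t^2\Lambda_2/t^3\Lambda_2$. So there exists $y'\in t\Lambda_2$ such that $y-y'$ is invariant modulo $t^3$. The valuation of $y-y'$ is $1$ or $2-p^{-i}$. Both values contradict Lemma~\ref{l:perfect}.
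\end{proof}

\begin{prop}\label{p:upper two}
One has $|pH|\le p^{n-1}$ and $|H[p]|\le p^{1+\lfloor(n-1)/2\rfloor}$.
\end{prop}

\begin{proof}
Let $D_j:=H^2_\fm(\cO,L_j)=H^1(K,L_j)/H^1(\cO,L_j)$. By Lemma~\ref{l:local}(i), we have $D_1\subset D_2\subset\ldots$. Let $D$ be the union. By Proposition~\ref{p:leading}, $\rho^*$ takes $H_j\setminus H_{j-1}$ to $D_j\setminus D_{j-1}$. So $H\subset D_n^\Gamma$ and $H\cap D_1=H_1$.

Over $K$, the map $V$ is invertible, so the groups $L_j$ form a $p$-divisible group. Hence $H^1(K,L_r)$ is the $p^r$-torsion of $\bigcup_jH^1(K,L_j)$. The snake lemma for multiplication by $p^r$ gives equivariant exact sequences
\[
0\to D_r\to D[p^r]\xrightarrow{\ \delta_r\ }Q_r.
\]
If $y\in H[p^2]$, then $\delta_1(py)$ is the image of $\delta_2(y)$, which is zero by Lemma~\ref{l:Q}(ii). So the $p$-torsion of $pH$ lies in $H_1$, a group of order $p$. Since $pH$ is killed by $p^{n-1}$, we get the first bound.

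Now let $y\in H[p]$, and lift it to $\tilde y\in H^1(K,L_n)$. Then $\delta_1(y)$ is represented by $p\tilde y$, which lies in $H^1(\cO,L_{n-1})$. Suppose that $\delta_1(y)\ne0$. By \eqref{e:integral} and Lemma~\ref{l:Q}(i), it has a representative with leading term $at^{2-p^{-i}}$, where $i$ is even and $2\le i\le n-1$. This leading term depends only on $\delta_1(y)$. The element $y$ is fixed by $\operatorname{Gal}(k/\BF_p)$, so $a\in\BF_p$. Hence $|\delta_1(H[p])|\le p^{\lfloor(n-1)/2\rfloor}$, which gives the second bound.
\end{proof}

\subsection{The additional classes}
\begin{prop}\label{p:additional}
For each odd $j\le n$ there is a class $\epsilon_j\in H_j$ whose image in $H^2(X,A_j)$ has a polar form of order $2$.
\end{prop}

Informally, $\epsilon_j$ is the pole of the $L_j$-torsor of solutions of $y^{p^j}=1/t$. We use Cartier duality and the Artin-Hasse exponential $\AH$ to make sense of this torsor.

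\subsubsection{A symbol}
Let $q:=p^j$. Take an affine scheme smooth over $X$ on which $\cL$ is trivial and $Z$ is defined by an equation $t=0$. Let $R$ be the $t$-adic completion of its coordinate ring, and $R':=R^{1/q}$. Let $B$ be the coordinate ring of $L_j^*$ over $R$, and $B':=B\otimes_RR'$. By Lemma~\ref{l:linear}(ii) and duality,
\begin{equation}\label{e:small}
b^p\in t^2B\quad\text{for all $b$ in the augmentation ideal of $B$.}
\end{equation}

Let $\xi=(\xi_0,\ldots,\xi_{j-1}):L_j^*\to W_j$ be a homomorphism, and let $u\in t^{-1}R$. By \eqref{e:small}, we have $(\xi_iu^{p^i/q})^p\in tB'$ for $i<j$. So the expression
\[
E(\xi,u):=\prod_{i<j}\AH(\xi_iu^{p^i/q})
\]
converges to a unit of $B'[1/t]$.

Recall that $(a_i)\mapsto\prod_{i\ge0}\AH(a_i)$ turns addition of Witt vectors into multiplication. Let $S_i$ be the Witt addition polynomials, and extend $\xi,\xi'$ by zeros. Then
\begin{equation}\label{e:AH}
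\frac{E(\xi,u)E(\xi',u)}{E(\xi+\xi',u)}=\prod_{i\ge j}\AH\bigl(S_i(\xi,\xi')u^{p^i/q}\bigr).
\end{equation}
The right-hand side involves only integral powers of $u$, so it is defined over $R[1/t]$.

Let $\partial E$ be the ratio of the two pullbacks of $E(\xi,u)$ to $(R'\otimes_RR')[1/t]$. Applying \eqref{e:AH} on $L_j^*\times L_j^*$, we see that $\partial E$ is a character of $L_j^*$. So it is a \v Cech cocycle with values in $L_j$, and it defines a torsor over $R[1/t]$. Let
\[
\langle\xi,u\rangle\in H^2_Z(R,L_j)
\]
be the image of the class of this torsor. If two functions of the form $E(\xi,u)$ differ by a unit of $B'$, their symbols coincide, because the ratio of the cocycles has no poles.

\begin{lem}\label{l:symbol}
(i) $\langle[a]\xi,u\rangle=\langle\xi,a^qu\rangle$ for $a\in R$.

(ii) $\langle\xi,u\rangle$ depends only on $\xi$ modulo $t$ and on $u$ modulo $R$.

(iii) Every homomorphism $L_j^*\to W_j$ over $R/tR$ lifts to $R$.
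\end{lem}

\begin{proof}
(i) The two functions $E$ are equal.

(ii) By \eqref{e:AH}, the symbol is additive in $\xi$. If $\xi\equiv0\pmod t$, then $E(\xi,u)$ is a unit of $B'$. This proves the first assertion.

For the second one, let $w\in R$, $a:=\xi_iu^{p^i/q}$, and $b:=\xi_iw^{p^i/q}$. Then $\AH(b)$ is a unit of $B'$, and
\[
\AH(a)\AH(b)/\AH(a+b)=\prod_{l\ge1}\AH(S_l([a],[b])).
\]
The polynomial $S_l([a],[b])$ is homogeneous of degree $p^l$ in $a,b$. So it lies in $\xi_i^{p^l}t^{-p^{l-1}}R'$, which is contained in $t^{p^{l-1}}B'$ by \eqref{e:small}. Hence $E(\xi,u+w)/E(\xi,u)$ is a unit of $B'$.

(iii) By \cite[Lemma~7.2.4]{Dr}, there is a homomorphism $\zeta:L_j^*\to W_j$ over $R$ such that $\zeta_0$ generates $\Hom(L_j^*,\BG_a)=\Lie(L_j)$. If a homomorphism over $R/tR$ takes values in $V^iW_j$, its $i$-th component is additive, so it equals $a\zeta_0$ for some $a\in R$. Subtract $V^i([a]\zeta)$ and continue by induction.
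\end{proof}

\subsubsection{Proof of Proposition~\ref{p:additional}}
By Lemma~\ref{l:linear}(i), a generator $x$ of $N$ identifies $L_j$ with $\alpha_q$ over $R/tR$. The pairing $(\xi,a)\mapsto\prod_{i<j}\AH(\xi_ia^{p^i})$ identifies $\alpha_q^*$ with $W_j^{(F)}$. So we get a closed immersion $\xi_x:L_j^*\to W_j$ over $R/tR$, and $\xi_{ax}=[a]\xi_x$ for every unit $a$.

Since $j$ is odd, $p+1$ divides $q+1$. Write
\[
\theta^{(q+1)/(p+1)}=x^q\otimes u\in N^q\otimes N,
\]
where the last factor is identified with $t^{-1}R/R$. By Lemma~\ref{l:symbol}, the class $\langle\xi_x,u\rangle$ is well defined and does not depend on $x$. It is compatible with pullback. Applying this to $S$ and to $\BP_n^G\times S$, and using Lemmas~\ref{l:local}(iii) and \ref{l:stack}, we get a class $\epsilon_j\in H_j$.

It remains to compute its image in $H^2(X,A_j)$. Let $\xi$ be a lift of $\xi_x$. The subgroup $A_j^*\subset L_j^*$ is killed by $V$. So on this subgroup $\xi=(0,\ldots,0,\lambda)$, where $\lambda\in\Hom(A_j^*,\BG_a)=\Lie(A_j)$. Since $\xi_x$ is a closed immersion, $\lambda$ is a generator. The restriction of $E(\xi,u)$ to $A_j^*$ is $\AH(\lambda z)$, where $z:=u^{1/p}$. By \S\ref{ss:AM}, the corresponding 1-form on $R^{1/p}[1/t]$ is, up to sign,
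\[
d\log\AH(\lambda z)=\lambda\,dz+\sum_{l\ge1}\lambda^{p^l}z^{p^l-1}dz.
\]
By \eqref{e:small}, the terms with $l\ge1$ have no poles. So after identifying $R^{1/p}$ with $R$, the polar form is $\pm\Fr^*\lambda\otimes du$. It has order $2$ because $u$ has a simple pole. \qed

\subsection{Proof of Theorem~\ref{t:main} for $d=2$}
By \S\ref{ss:order}, the class $p^{n-j}c\in H_j$ has order $p^j$. So its image in $H^2(X,A_j)$ is not killed by $V^{j-1}$. In particular, $|H_j/H_{j-1}|\ge p$ for $1\le j\le n$.

Let $j\ge3$ be odd. The image of $\epsilon_j$ in $H^2(X,A_j)$ is nonzero. It is killed by $V$, because $V$ multiplies polar forms by a unit times $t^{2p^{j-1}}$. So the two images are linearly independent, and $|H_j/H_{j-1}|\ge p^2$. Therefore
\[
|H|\ge p^{n+\lfloor(n-1)/2\rfloor}.
\]
Since $|H|=|pH|\cdot|H[p]|$, Proposition~\ref{p:upper two} shows that this is an equality.

Finally, $H$ is killed by $p^n$, so the cyclic subgroup of order $p^n$ generated by $c$ is a direct summand. Its complement is killed by $p$ because $|pH|\le p^{n-1}$. \qed

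\end{document}
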